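\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{rhp}[Theorem]{Riemann--Hilbert Problem}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bigO}{\mathcal{O}}

\begin{document}

\title[A Wronskian derivation of the Weierstra\ss\ equation]
{A Wronskian Derivation of the Weierstra\ss\ Equation for Approximate
Algebraic Solutions of the Painlev\'e-III $(\mathrm{D}_7)$ Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the region occupied by their poles and zeros, the algebraic solutions of the
Painlev\'e-III (D$_7$) equation have a large-parameter approximation defined by
an outer parametrix Riemann--Hilbert problem. Buckingham and Miller proved that
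this approximation solves a Weierstra\ss\ equation whose coefficients are fixed
by the spectral curve. We give a short scalar proof of their theorem. A suitable
combination of the rows of the parametrix has two entries whose product and
Wronskian are determined by Liouville's theorem from leading terms alone. The
differential equation is the identity $(a+b)^2-(a-b)^2=4ab$ evaluated at the
zero of the product. The proof also explains why the differential equation
reproduces the spectral curve.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The algebraic solutions and their scaling}
For each $n\in\mathbb{Z}$, the Painlev\'e-III (D$_7$) equation
\begin{equation}\label{eq:D7}
u''=\frac{(u')^2}{u}-\frac{u'}{x}+\frac{8u^2+2n}{x}-\frac1u
\end{equation}
has a solution $u_n(x)$ that is rational in $x^{1/3}$ and behaves like
$\frac12x^{1/3}$ for large $x$. For instance, $u_0(x)=\frac12x^{1/3}$ and
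$u_1(x)=\frac12x^{1/3}-\frac16x^{-1/3}$. These solutions are built from the
Ohyama polynomials \cite{Clarkson,OKSO}, for which Harrow and Hone \cite{HH}
have found Wronskian formul\ae. Buckingham and Miller \cite{BM22} represented
$u_n$ by a Riemann--Hilbert problem and found the large-$n$ limit of
$n^{-1/2}u_n(n^{3/2}y)$ for $y^{1/3}$ outside a bounded ``bow-tie'' region
$\mathcal{B}$.

\subsection{The limiting autonomous equation}
Fix $y$ and regard $n^{-1/2}u_n(n^{3/2}(y+n^{-1}z))$ as a function of $z$.
Dropping terms of order $n^{-1}$ from \eqref{eq:D7} and integrating once leads
formally to
\begin{equation}\label{eq:ODE}
\breve U'(z)^2=\frac{16}{y}\breve U(z)^3+2E\breve U(z)^2-\frac4y\breve U(z)+1,
\end{equation}
with an undetermined constant $E$. The substitution
$\breve U=\frac14y\wp-\frac1{24}yE$ turns \eqref{eq:ODE} into the Weierstra\ss\
equation $(\wp')^2=4\wp^3-g_2\wp-g_3$, where
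\begin{equation}\label{eq:invariants}
g_2=\frac{16}{y^2}+\frac{E^2}{3},\qquad
g_3=-\frac{16}{y^2}-\frac{8E}{3y^2}-\frac{E^3}{27}.
\end{equation}
For $\operatorname{Re}(y)>0$ and $y^{1/3}$ interior to $\mathcal{B}$,
steepest-descent analysis produces a specific approximation $\breve U_n(z;y)$,
defined by an outer parametrix. The main result of \cite{BM24}, Theorem~5.1
there, is that $\breve U_n(z;y)$ solves \eqref{eq:ODE} exactly, with
$E=-8c/y^2$ for a coefficient $c$ of the spectral curve.

\subsection{Aim of the paper and relation to earlier work}
Our purpose is to prove this theorem more simply. The only earlier proof known
to us is that of \cite[Section~5]{BM24}. It follows a matrix method suggested by
Its, which has also been applied to Painlev\'e-II \cite{BM14}, Painlev\'e-III
(D$_6$) \cite{BothnerM}, and Painlev\'e-IV \cite{BMP4}. We work instead with two
scalar functions. They form one row of the parametrix after it has been
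normalized at the origin rather than at infinity.

The last step of our argument is classical. Evaluating a Wronskian identity at
the zeros of a product of two eigenfunctions is how one obtains the equations of
Drach \cite{Drach} and Dubrovin \cite{Dubrovin} for finite-gap Schr\"odinger
operators; see \cite{Brezhnev} for the history. The functions $Q$, $Q'$, $S$
below correspond to the three polynomials of Jacobi and Mumford; see
\cite[Chapter~IIIa]{Mumford} and \cite[Section~3]{GH}. In the Riemann--Hilbert
analysis of the Korteweg--de Vries equation, the product of the two components
of a model solution appears in \cite[Section~4]{EPT}, and the components are
treated as a single scalar function in \cite{PT}. The property of the jump
matrices that we use is the one on which the method of Its rests. What we add is
the choice of row, which makes $\breve U_n(z;y)$ inversely proportional to the
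only zero of the product and lets the classical step be taken directly from the
Riemann--Hilbert conditions.

Sections~\ref{sec:curve} and~\ref{sec:rhp} define $\breve U_n(z;y)$, and the
proof is in Section~\ref{sec:proof}. Any derivation of \eqref{eq:ODE} from these
conditions has to differentiate the parametrix in $z$. We justify this in
Appendix~\ref{app}, so that the explicit theta-function solution is not needed
even for that purpose.

\section{The spectral curve and the $g$-function}\label{sec:curve}
We use the variable $\mu=-\ii\eta$, where $\eta$ is the spectral variable of
\cite{BM24}. Let $y\neq0$ and $c$ be complex numbers such that
\begin{equation}\label{eq:f}
f(\mu):=-1+\frac1\mu+\frac{c}{\mu^2}-\frac{y^2}{4\mu^3}
\end{equation}
has three distinct zeros $s_1,s_2,s_3$. Let $\Sigma$ be a simple
piecewise-smooth arc that comes from $-\infty$, visits $s_1$, $0$, $s_2$ in that
order, and ends at $s_3$. These points divide it into consecutive open arcs
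$\Sigma_\infty^-$, $\Sigma_{0,1}$, $\Sigma_0^+$, $\Sigma_{2,3}$, which we orient
toward $s_1$, $s_1$, $0$, $s_3$ respectively. Subscripts $+$ and $-$ denote
boundary values from the left and right. Fractional powers of $\mu$ are cut
along $\Sigma_\infty^-\cup\Sigma_{0,1}$ and are positive for large $\mu>0$.

The spectral curve is $R^2=f(\mu)$. Let $R(\mu)$ be the branch that is cut along
$\Sigma_{0,1}\cup\Sigma_{2,3}$ and has $R(\infty)=\ii$. It changes sign across
both cuts. Its behavior at the origin is fixed by \eqref{eq:f} up to sign, and
as in \cite[Section~2]{BM24} we take the configuration to be such that
\begin{equation}\label{eq:R0}
R(\mu)=-\tfrac12\ii y\mu^{-3/2}\bigl(1+\bigO(\mu)\bigr),\qquad\mu\to0.
\end{equation}
Nothing is lost by this, since with the other sign the problem of the next
section has no solution (Remark~\ref{rem:sign}). Finally, $g(\mu)$ denotes an
antiderivative of $-1+\frac12y\mu^{-3/2}-\ii R(\mu)$ on
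$\mathbb{C}\setminus\Sigma$.

\section{The outer parametrix and the approximation $\breve U_n(z;y)$}
\label{sec:rhp}
Fix $n\in\mathbb{Z}_{>0}$ and constants $\xi,\kappa,\psi$. With
$\sigma_3:=\operatorname{diag}(1,-1)$, set
\begin{align*}
\mathbf V&:=\mathbb I\quad\text{on }\Sigma_\infty^-,&
\mathbf V&:=(-1)^n\ii\begin{bmatrix}0&\ee^{\ii n\xi}\\
\ee^{-\ii n\xi}&0\end{bmatrix}\quad\text{on }\Sigma_{0,1},\\
\mathbf V&:=\ee^{-\ii n\kappa\sigma_3}\quad\text{on }\Sigma_0^+,&
\mathbf V&:=\ii\begin{bmatrix}0&\ee^{\ii n\psi}\\
\ee^{-\ii n\psi}&0\end{bmatrix}\quad\text{on }\Sigma_{2,3}.
\end{align*}
Put $\omega:=\ee^{5\pi\ii/6}$, so that $\omega^3=\ii$, and let
\[
\widetilde{\mathbf E}:=\frac1{\sqrt2}
\begin{bmatrix}\omega&\omega^{-1}\\-\omega&\omega^{-1}\end{bmatrix},
\qquad\text{so that}\qquad
\det\widetilde{\mathbf E}=1,\quad
\widetilde{\mathbf E}^{-1}=\frac1{\sqrt2}
\begin{bmatrix}\omega^{-1}&-\omega^{-1}\\\omega&\omega\end{bmatrix}.
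\]

\begin{rhp}[{outer parametrix, \cite[Problem 4.1]{BM24}}]\label{rhp}
Given $z\in\mathbb C$, find a $2\times2$ matrix $\mathbf N(\mu,z)$ satisfying
these conditions.
\begin{itemize}
\item[] Analyticity: $\mathbf N$ is analytic for
$\mu\in\mathbb C\setminus\Sigma$.
\item[] Jump conditions: On each of the four open arcs, the matrix
\[
\mathbf F(\mu,z):=\mathbf N(\mu,z)\ee^{z\mu^{-1/2}\sigma_3}
\]
has continuous boundary values, and $\mathbf F_+=\mathbf F_-\mathbf V$.
\item[] Normalization: $\mathbf N\to\mathbb I$ as $\mu\to\infty$.
\item[] Endpoint behavior: $\mathbf N=\bigO(|\mu-p|^{-1/4})$ near each
$p\in\{0,s_1,s_2,s_3\}$. Moreover,
\begin{equation}\label{eq:N0}
\mathbf N(\mu,z)=\mathbf A(\mu,z)\,\mu^{(-1)^n\sigma_3/4}\,
\widetilde{\mathbf E}^{-1}\ee^{-n(\mu+g(\mu))\sigma_3},
\end{equation}
where $\mathbf A(\mu,z)=\mathbf A_0(z)+\bigO(\mu)$ has an asymptotic power
series as $\mu\to0$.
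\end{itemize}
\end{rhp}

Let $\Omega$ be the set of $z$ for which a solution exists. The following
routine facts are proved in Appendix~\ref{app}.

\begin{Lemma}\label{lem:regular}
For $z\in\Omega$ the solution is unique, and $\det\mathbf N=\det\mathbf A_0=1$.
The set $\Omega$ is open. The matrices $\mathbf N$, $\mathbf N_\pm$, and
$\mathbf A_0$ are analytic in $z\in\Omega$, and the limits and estimates in
Riemann--Hilbert Problem~\ref{rhp} hold locally uniformly in $z$.
\end{Lemma}

For $z\in\Omega$, write $A_{jk}$ for the entries of $\mathbf A_0(z)$. The
approximation introduced in \cite[Section~4]{BM24} is
\begin{equation}\label{eq:U}
\breve U(z)=\breve U_n(z;y):=
\begin{cases}
\ii\omega^{-1}A_{12}A_{22}=\omega^{2}A_{12}A_{22},&n\text{ even},\\
\ii\omega A_{11}A_{21}=-\omega^{-2}A_{11}A_{21},&n\text{ odd}.
\end{cases}
\end{equation}

\section{Scalar derivation of the differential equation for $\breve U_n(z;y)$}
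\label{sec:proof}
The proof in \cite{BM24} first derives a Lax equation for $\mathbf F$, and from
it a system for the expansion coefficients that is not closed. It closes the
system by matching several orders of the expansions of
$\mathbf G:=R\mathbf F\sigma_3\mathbf F^{-1}$ at $0$ and $\infty$, and then
eliminates the auxiliary unknowns using $\mathbf G^2=f\mathbb I$. The proof of
the following theorem needs no Lax equation, no coefficient other than
$\mathbf A_0$, and no elimination.

\begin{Theorem}\label{thm:main}
For any data as in Sections~\ref{sec:curve} and~\ref{sec:rhp}, the function
\eqref{eq:U} satisfies \eqref{eq:ODE} on all of $\Omega$, with $E=-8c/y^2$.
\end{Theorem}

\begin{Remark}
In \cite{BM24}, $\operatorname{Re}(y)>0$, $y^{1/3}$ is interior to $\mathcal B$,
and $c$ is a particular value $c_1(y)$ for which the integrals of
$R\,\mathrm d\mu$ between the points $s_j$ are real (the Boutroux conditions).
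Particular choices are also made of $\Sigma$, of $\xi,\kappa,\psi$, and of the
additive constant in $g$. For those data, Theorem~\ref{thm:main} is
\cite[Theorem~5.1]{BM24}. The choices matter when $\breve U_n$ is compared with
$u_n$, a question that neither theorem addresses. They play no part below.
\end{Remark}

From now on a prime means $\partial/\partial z$, and
$D:=(\mathbb C\cup\{\infty\})\setminus\{0\}$.

\subsection{A row that is small at the origin}
Define scalar functions $\phi_1(\mu,z)$ and $\phi_2(\mu,z)$ by
\begin{equation}\label{eq:phi}
(\phi_1,\phi_2):=
\begin{cases}
\omega\,(A_{22},-A_{12})\,\mathbf F\sigma_3,&n\text{ even},\\
\omega^{-1}(-A_{21},A_{11})\,\mathbf F,&n\text{ odd}.
\end{cases}
\end{equation}
Since $\mathbf F\to\mathbb I$ at infinity, \eqref{eq:U} gives for either parity
\begin{equation}\label{eq:phi-inf}
\phi_1\phi_2\to\breve U,\qquad\mu\to\infty.
\end{equation}
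The two row vectors in \eqref{eq:phi} are the rows of $\mathbf A_0^{-1}$. Hence,
as $\mu\to0$,
\begin{align*}
(A_{22},-A_{12})\,\mathbf A\,\mu^{\sigma_3/4}
&=\mu^{1/4}\bigl[(1,0)+\bigO(\mu^{1/2})\bigr],\\
(-A_{21},A_{11})\,\mathbf A\,\mu^{-\sigma_3/4}
&=\mu^{1/4}\bigl[(0,1)+\bigO(\mu^{1/2})\bigr].
\end{align*}
Also $\omega(1,0)\widetilde{\mathbf E}^{-1}\sigma_3
=\omega^{-1}(0,1)\widetilde{\mathbf E}^{-1}=(1,1)/\sqrt2$. With
$\theta:=z\mu^{-1/2}-n(\mu+g(\mu))$, it follows from \eqref{eq:N0} that for
either parity
\begin{equation}\label{eq:phi-0}
\phi_{1,2}=\frac{\mu^{1/4}}{\sqrt2}\ee^{\pm\theta}
\bigl(1+\bigO(\mu^{1/2})\bigr),\qquad
\phi_{1,2}'=\pm\frac{\mu^{-1/4}}{\sqrt2}\ee^{\pm\theta}
\bigl(1+\bigO(\mu^{1/2})\bigr),\qquad\mu\to0,
\end{equation}
where the upper signs belong to $\phi_1$. The second formula is the derivative
of the first. The error term may be differentiated by Lemma~\ref{lem:regular}
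and Cauchy's integral formula in $z$.

\subsection{The Wronskian and the product}
Set
\[
W:=\phi_1'\phi_2-\phi_1\phi_2',\qquad
Q:=R\phi_1\phi_2,\qquad
S:=R\phi_1'\phi_2'.
\]

\begin{Lemma}\label{lem:WQS}
For each $z\in\Omega$, the functions $W$, $Q$, $S$ extend analytically to
$\mu\in D$, and
\begin{equation}\label{eq:WQ}
W=1,\qquad Q=\ii\Bigl(\breve U-\frac{y}{4\mu}\Bigr).
\end{equation}
\end{Lemma}

\begin{proof}
The jump matrix of $(\phi_1,\phi_2)$ is $\sigma_3\mathbf V\sigma_3$ or
$\mathbf V$. It does not depend on $z$, so it is also the jump matrix of
$(\phi_1',\phi_2')$. On each arc it acts, for some constant $v\ne0$, by
\[
(a,b)\mapsto(va,v^{-1}b)\quad\text{if }R_+=R_-,\qquad\qquad
(a,b)\mapsto(-v^{-1}b,va)\quad\text{if }R_+=-R_-.
\]
Thus $W$, $Q$, $S$ have no jumps. The functions $\phi_{1,2}$ are bounded at
infinity and are $\bigO(|\mu-s_j|^{-1/4})$ near $s_j$, and Cauchy's formula in
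$z$ gives the same bounds for $\phi'_{1,2}$. So $W$, $Q$, $S$ are bounded at
infinity and are $\bigO(|\mu-s_j|^{-1/2})$ near $s_j$. These singularities are
therefore removable.

By \eqref{eq:phi-0} and \eqref{eq:R0}, we have $W\to1$ and
$\mu Q\to-\frac14\ii y$ as $\mu\to0$. By \eqref{eq:phi-inf},
$Q\to\ii\breve U$ as $\mu\to\infty$. Liouville's theorem, applied to $W$ and to
$Q+\ii y/(4\mu)$, gives \eqref{eq:WQ}.
\end{proof}

\subsection{Evaluation at the zero of $Q$ and proof of Theorem~\ref{thm:main}}
Multiply the identity
\[
(\phi_1'\phi_2+\phi_1\phi_2')^2-(\phi_1'\phi_2-\phi_1\phi_2')^2
=4\phi_1\phi_2\,\phi_1'\phi_2'
\]
by $R^2=f$ to get $(Q')^2-fW^2=4QS$. By \eqref{eq:WQ}, this says that
\begin{equation}\label{eq:key}
(\breve U')^2+f(\mu)=-4QS,\qquad\mu\in D.
\end{equation}
Now $Q$ vanishes at the point $\mu_*:=y/(4\breve U)$ of $D$, where
$\mu_*=\infty$ if $\breve U=0$, and $S$ is finite there. Hence
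\begin{equation}\label{eq:final}
(\breve U')^2=-f\Bigl(\frac{y}{4\breve U}\Bigr)
=\frac{16}{y}\breve U^3-\frac{16c}{y^2}\breve U^2-\frac4y\breve U+1.
\end{equation}
This is \eqref{eq:ODE} with $E=-8c/y^2$, and Theorem~\ref{thm:main} is
proved.\qed

\begin{Remark}
The appearance of $f$ in \eqref{eq:final} is noted as a coincidence at the end
of \cite[Section~5]{BM24}. The proof accounts for it. Since $W'=0$, the
functions $\phi_1$ and $\phi_2$ solve a common equation $\phi''=q\phi$. The zero
$\mu_*$ of $Q$ plays the role of the Dirichlet eigenvalue, and \eqref{eq:final}
is the Drach--Dubrovin equation, which states that
$(\mu,R)=(\mu_*,\ii\breve U')$ lies on the spectral curve. In the language of
\cite{BM24}, $Q$ is a constant multiple of an off-diagonal entry of
$\mathbf A_0^{-1}\mathbf G\mathbf A_0$.
\end{Remark}

\begin{Remark}
Equation \eqref{eq:final} also has the constant solutions $y/(4s_j)$, but
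\eqref{eq:key} excludes them. Suppose that $\breve U$ is constant on a disk.
Then \eqref{eq:WQ} gives $\phi_1'\phi_2=-\phi_1\phi_2'=\frac12$, and
differentiating gives $\phi_1''\phi_2=\phi_1\phi_2''=-\phi_1'\phi_2'$. Thus
$S^2=Q\cdot R\phi_1''\phi_2''$. The function $R\phi_1''\phi_2''$ is analytic on
$D$ for the same reason that $S$ is, so $S$ vanishes at $\mu_*$. Then $f=-4QS$
has a multiple zero, contrary to assumption. Consequently, on each component of
$\Omega$ we have $\breve U(z)=\frac14y\wp(z-z_0)-\frac1{24}yE$ for some $z_0$,
where $\wp$ is the Weierstra\ss\ function with invariants
\eqref{eq:invariants}.
\end{Remark}

\appendix
\section{Proof of Lemma~\ref{lem:regular}}\label{app}

\begin{proof}
The function $\det\mathbf N$ has no jumps, has removable singularities at the
four endpoints, and tends to $1$ at infinity. So $\det\mathbf N=1$, and
\eqref{eq:N0} gives $\det\mathbf A=\det\mathbf A_0=1$. The same argument applied
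to $\mathbf N_1\mathbf N_2^{-1}$, for two solutions $\mathbf N_1$ and
$\mathbf N_2$, proves uniqueness.

For the rest we use the standard factorization of a matrix function close to the
identity (see, e.g., \cite{CG}), which we carry out in full. Fix $z_0\in\Omega$
and put $\mathbf N_0:=\mathbf N(\cdot,z_0)$. On $\Sigma_{0,1}\cup\Sigma_0^+$ we
have $\mu_+^{-1/2}\mathbf V\sigma_3\mathbf V^{-1}=\mu_-^{-1/2}\sigma_3$. Hence
$\mathbf M:=\mu^{-1/2}\mathbf N_0\sigma_3\mathbf N_0^{-1}$ is analytic in some
punctured disk $0<|\mu|<2r$. It therefore belongs to the Banach algebra of
matrix Laurent series $\sum\mathbf C_k\mu^k$ with finite norm
$\sum\|\mathbf C_k\|r^k$. Let $\Pi$ be the projection of this algebra onto the
negative powers, which has norm $1$, and let
$\mathbf K:=\ee^{(z_0-z)\mathbf M}$.

For $z$ near $z_0$ we have $\|\mathbf K-\mathbb I\|<\frac12$, so the equation
\[
\mathbf X=\mathbb I-\Pi\bigl(\mathbf X(\mathbf K-\mathbb I)\bigr)
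\]
is solved by a Neumann series that is bounded and analytic in $z$. The equation
shows that $\mathbf X-\mathbb I$ contains only negative powers of $\mu$, and
that $\mathbf Y:=\mathbf X\mathbf K$ contains none. Thus $\mathbf Y$ is analytic
for $|\mu|<r$, and $\mathbf X$ is analytic for $|\mu|>r$ with value $\mathbb I$
at infinity. Both are continuous up to the circle, so the formula
$\mathbf X=\mathbf Y\mathbf K^{-1}$ continues $\mathbf X$ analytically to all
$\mu\ne0$. Define
\[
\mathbf N(\mu,z):=\mathbf X(\mu,z)\,\mathbf N_0(\mu)\,
\ee^{(z_0-z)\mu^{-1/2}\sigma_3}.
\]
Then $\mathbf F(\mu,z)=\mathbf X(\mu,z)\mathbf F(\mu,z_0)$, which gives the
analyticity, the jump conditions, the normalization, and the bounds at the
$s_j$. For $|\mu|<r$ we have
$\mathbf N=\mathbf X\mathbf K\mathbf N_0=\mathbf Y\mathbf N_0$, which gives the
conditions at the origin with
$\mathbf A(\mu,z)=\mathbf Y(\mu,z)\mathbf A(\mu,z_0)$. So $z\in\Omega$. In these
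formul\ae\ for $\mathbf F$ and $\mathbf A$, the variable $z$ enters only through
the jointly analytic factors $\mathbf X$ and $\mathbf Y$. This proves the
analyticity and local uniformity in $z$.
\end{proof}

\begin{Remark}\label{rem:sign}
This proof does not use \eqref{eq:R0}, and in fact \eqref{eq:R0} holds whenever
$\Omega\neq\varnothing$. Indeed, the endpoint conditions and $\det\mathbf A=1$
imply that
\[
\ee^{-n(\mu+g)\sigma_3}
=\widetilde{\mathbf E}\,\mu^{-(-1)^n\sigma_3/4}\mathbf A^{-1}\mathbf N
=\bigO(|\mu|^{-1/2}),\qquad\mu\to0.
\]
The opposite sign in \eqref{eq:R0} would give $g=-2y\mu^{-1/2}+\bigO(1)$, and
the left-hand side would grow exponentially along some ray.
\end{Remark}

\end{document}
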